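\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf On edge-resilient orientations of mixed graphs:\\ a simpler linear-time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-resilient strongly orientable block of a mixed graph is a maximal set of vertices that, whichever single edge fails, can be made strongly connected by orienting the surviving undirected edges. Georgiadis, Kefallinos and Kosinas proved that these blocks, and the closely related $2$-edge twinless strongly connected components of a digraph, can be found in linear time. We give a short proof of both results. It has two parts: (i) one contraction step, applied twice, after which the failure of a directed edge can cut off only its own endpoints, and (ii) a description of the remaining cuts by the dominator trees of an $st$-numbering. The proof uses neither SPQR trees nor the cactus of $2$-edge cuts, and it needs no case analysis of the auxiliary graphs.
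\end{abstract}

\section{Introduction}

In this paper, we revisit two problems on strong connectivity under the failure of one edge. A \emph{mixed graph} may have edges of two kinds, directed and undirected, and an \emph{orientation} assigns a direction to each undirected edge. An \emph{edge-resilient strongly orientable block} of a mixed graph $G$ is a maximal vertex set $C$ such that, for each edge $e$ of either kind, $C$ lies in one strongly connected component (SCC) of some orientation of $G\setminus e$. The orientation may depend on $e$.

The second problem concerns digraphs. Edges $(x,y)$ and $(y,x)$ are \emph{twins}, and a subgraph is \emph{twinless} if it contains no such pair. Two vertices are \emph{twinless strongly connected} if they are strongly connected in some twinless subgraph. The \emph{$2$-edge twinless strongly connected components} (2eTSCCs) of $G$ are the maximal sets whose vertices are pairwise twinless strongly connected in $G\setminus e$ for each edge $e$.

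Without failures, both notions are well understood. Boesch and Tindell~\cite{BT} characterized the mixed graphs that have a strongly connected orientation, and Raghavan~\cite{Rag} computed twinless strong connectivity in linear time. Jaberi~\cite{Jab} computed the 2eTSCCs of a digraph with $n$ vertices and $m$ edges in $O(mn)$ time. Georgiadis, Kefallinos and Kosinas~\cite{GKK} then solved both problems in $O(n+m)$ time. Their proof starts from the two levels of auxiliary graphs of Georgiadis, Italiano, Laura and Parotsidis~\cite{GILP} and adds a third transformation, the $S$-operation. A long case analysis determines the effect of an edge deletion on each of four kinds of auxiliary graph. The resulting undirected problems are solved with a cactus of $2$-edge cuts and with SPQR trees.

We give a simpler proof of the same bounds (Theorems~\ref{thm:twinless} and~\ref{thm:mixed}). Three changes account for the saving. First, we work in mixed graphs in which only directed edges fail. There, contraction creates no new constraints, whereas in a digraph it can create twins. Second, we merge the exterior of a dominator subtree into its root, and test the edge that enters the subtree separately. Each round of contraction then establishes a one-sided reachability property and preserves its mirror image, so two rounds give both. This observation (Lemma~\ref{lem:tight}) replaces the $S$-operation and the case analysis. Third, we are left with a single undirected problem, which we solve with an $st$-numbering and dominator trees. The only results we import are the Boesch--Tindell theorem and the classical linear-time algorithms for SCCs, bridges, $st$-numberings and dominators.

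Several ingredients come from earlier work. Decomposing along a dominator tree, and then again in the reverse graphs, is the scheme of~\cite{GILP}; auxiliary graphs that ignore the exterior of a subtree appear in~\cite{GIP}. From~\cite{GKK} we take the overall plan, the second gadget of Section~\ref{sec:reduction}, and the idea of contracting the vertices cut off by a failure into one marked vertex. Replacing vertices by cycles is a standard device (cf.~\cite{GI}). The chains of Section~\ref{sec:redblue} are the control regions of Johnson, Pearson and Pingali~\cite{JPP}, in the acyclic case. Georgiadis and Kosinas~\cite{GK} had already avoided SPQR trees for the related task of counting vertex-edge cuts.

\section{Preliminaries}

Graphs may have parallel edges, and all algorithms are deterministic. We call directed edges \emph{arcs}. In a mixed graph, two opposite arcs are unrelated edges, and both are present in every orientation. Walks and paths follow arcs forwards and undirected edges in either direction; reachability and SCCs are defined accordingly. An edge \emph{enters} (\emph{leaves}) a vertex set if it can be traversed into (out of) that set. The undirected graph $G^u$ is obtained from $G$ by forgetting directions and keeping multiplicities. Contracting a vertex set discards the edges inside it.

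We write $u\approx v$ in $G$ if some orientation of $G$ has a closed walk through $u$ and $v$. We write
\[
u\sim v \text{ in } G \quad\text{if}\quad u\approx v \text{ in } G, \text{ and } u\approx v \text{ in } G\setminus e \text{ for every arc } e.
\]
Neither relation changes when all arcs are reversed. A mixed graph is \emph{strongly orientable} if it has a strongly connected orientation.

\begin{theorem}[\cite{BT}]\label{thm:BT}
A mixed graph $G$ is strongly orientable if and only if it is strongly connected and $G^u$ has no bridge.
\end{theorem}

\begin{lemma}\label{lem:approx}
We have $u\approx v$ if and only if $u$ and $v$ lie in the same SCC $C$ and no undirected edge of $C$ separates them in $C^u$. Thus $\approx$ is an equivalence relation. Its classes induce strongly orientable subgraphs and can be computed in linear time.
\end{lemma}
\begin{proof}
A closed walk through $u$ and $v$ stays in one SCC $C$, and traverses in both directions any bridge of $C^u$ that separates them. Conversely, all bridges of $C^u$ are undirected edges of $C$. Deleting them leaves bridgeless pieces. Each piece is strongly connected, since a simple path with both ends in it cannot cross a bridge, so Theorem~\ref{thm:BT} applies. SCCs and bridges are found by depth-first search~\cite{Tar}.
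\end{proof}

Hence $\sim$ is also an equivalence relation. We call its classes the \emph{arc-resilient blocks} of $G$.

In a digraph in which a vertex $s$ reaches every vertex, $x$ \emph{dominates} $y$ if every $s$--$y$ path contains $x$. The set $D(x)$ of vertices dominated by $x$ is the set of descendants of $x$, including $x$, in a tree rooted at $s$, the \emph{dominator tree}.

\begin{theorem}[\cite{AHLT,BGKRTW}]\label{thm:dom}
The dominator tree can be computed in linear time.
\end{theorem}

\begin{theorem}[\cite{ET}]\label{thm:st}
Given an edge $\{s,t\}$ of a biconnected undirected graph, one can compute in linear time an \emph{$st$-numbering}: an ordering of the vertices, with $s$ first and $t$ last, in which every other vertex has both a lower and a higher neighbor.
\end{theorem}

Finally, let $W$ be an undirected graph in which each vertex is red, blue or uncolored. Two uncolored vertices are in the same \emph{red-blue block} if they are connected in $W\setminus\{\rho,\beta\}$ for every red $\rho$ and every blue $\beta$. (This is a variant of the marked vertex-edge blocks of~\cite{GKK}.) We call $W$ \emph{admissible} if it is biconnected, its blue vertices have degree two, and some edge joins two uncolored vertices.

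\section{Reduction to the computation of arc-resilient blocks}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Computing the 2eTSCCs of a digraph, and computing the edge-resilient strongly orientable blocks of a mixed graph, both reduce in linear time to computing the arc-resilient blocks of a loopless mixed graph.
\end{proposition}
\begin{proof}
Both problems are trivial if the input $G$ has no edges. Otherwise the condition imposed on the graphs $G\setminus e$ implies the same condition for $G$. We may therefore impose it on $G$ too, and then discard loops. In each case we build a mixed graph $G'$ and restrict its arc-resilient blocks to $V(G)$.

Let $G$ be a digraph, and group its arcs by their pairs of endpoints using bucket sort. For each unordered pair $x,y$ of adjacent vertices, add a vertex $z$ and an undirected edge $\{z,y\}$. Replace each arc $(x,y)$ by $(x,z)$ and each arc $(y,x)$ by $(z,x)$. The arcs of $G'$ correspond bijectively to those of $G$. An orientation of $G'$ selects one direction for each pair, and on $V(G)$ it has the same reachability as the subgraph of $G$ formed by the arcs in the selected directions. These subgraphs are twinless, and every twinless subgraph is contained in one of them. The same holds after deleting corresponding arcs from $G$ and $G'$. Thus we obtain the 2eTSCCs.

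Now let $G$ be a mixed graph. By Lemma~\ref{lem:approx}, the desired blocks are the classes of the relation ``$u\approx v$ in $G\setminus e$ for every edge $e$''. Following~\cite{GKK}, replace each undirected edge $\{x,y\}$ by a gadget with new vertices $z,a,b$ and edges
\[
\{x,z\},\quad (z,a),\quad (y,a),\quad (a,b),\quad (b,z),\quad (b,y).
\]
One orientation of $\{x,z\}$ allows passage through the gadget only from $x$ to $y$, and the other only from $y$ to $x$. Deleting $(a,b)$ prevents both passages, and so simulates the deletion of $\{x,y\}$. Deleting another arc of the gadget can do no more harm than that. Thus $\sim$ in $G'$ restricts to the desired relation.
\end{proof}

\section{Auxiliary graphs that preserve the blocks}\label{sec:aux}

A closed walk in an orientation stays within one class of $\approx$. By Lemma~\ref{lem:approx}, we can therefore treat the classes separately and assume that $G=(V,E)$ is strongly orientable. Fix a root $s\in V$.

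We call a rooted mixed graph \emph{out-tight} if, after the deletion of any arc $(a,b)$, the root reaches every vertex except possibly $b$. We call it \emph{in-tight} if, after the deletion of any arc $(a,b)$, every vertex except possibly $a$ reaches the root. It is \emph{tight} if it has both properties. Our goal in this section is a reduction to tight graphs.

\subsection{Sets dominated by an arc}

For an arc $e$, let $D(e)$ be the set of vertices that $s$ does not reach in $G\setminus e$.

\begin{lemma}\label{lem:entry}
Let $e=(p,r)$ and $D=D(e)\neq\emptyset$. Then $e$ is the only edge entering $D$; in particular, no undirected edge has exactly one end in $D$. Moreover, $r$ reaches all of $D$ within $G[D]$, and every vertex outside $D$ reaches $p$ within $G\setminus D$.
\end{lemma}
\begin{proof}
Some edge enters $D$, and any entering edge other than $e$ would let $s$ reach $D$ in $G\setminus e$. For $w\in D$, take the part of an $s$--$w$ path after it last enters $D$. For $w\notin D$, take the part of a $w$--$r$ path before it first enters $D$.
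\end{proof}

Let $\mathcal D$ consist of $V$ and the nonempty sets $D(e)$. By the lemma, these come from distinct arcs and are distinct. The \emph{root} of $D(e)$ is the head of $e$, and the root of $V$ is $s$. If we subdivide every arc and replace every undirected edge by two opposite arcs, then $D(e)$ is the set of original vertices dominated by the vertex that subdivides $e$. Hence $\mathcal D$ is \emph{laminar} (any two members are nested or disjoint), and Theorem~\ref{thm:dom} gives its inclusion tree in linear time.

For $D\in\mathcal D$, let $T(D)$ be the set of vertices of $D$ that lie in no child of $D$. The sets $T(D)$ partition $V$. The root of $D$ lies in $T(D)$, because $s$ lies in no set $D(e)$, and no arc enters two members of $\mathcal D$.

\subsection{The graphs $A_D$ and $B_D$}

Let $D\in\mathcal D$ have root $r$. We define two loopless mixed graphs, both rooted at $r$.
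\begin{itemize}
\item $A_D$ is obtained from $G[D]$ by contracting each child of $D$ into a single vertex.
\item $B_D$ is obtained from $A_D$ by adding two parallel \emph{return arcs} $(w,r)$ for each vertex $w\neq r$ of $A_D$ that is, or contains, the tail of an arc leaving $D$.
\end{itemize}
Let $\phi:V\to V(B_D)$ fix $T(D)$, send each child to its contracted vertex, and send $V\setminus D$ to $r$. Note that $\phi(s)=r$. Under $\phi$, an edge of $G$ either collapses to a vertex, or is an edge of $A_D$, or becomes a return arc. So $\phi$ \emph{projects} walks of $G$ to walks of $B_D$, and each surviving undirected edge is traversed in the same direction as before. In particular, $B_D$ is strongly orientable.

For an arc $e$ of $B_D$, let $G_e=G\setminus e$ if $e$ belongs to $A_D$, and let $G_e=G$ if $e$ is a return arc. Since return arcs come in pairs,
\begin{equation}\label{eq:proj}
\text{every walk of } G_e \text{ projects to a walk of } B_D\setminus e.
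\end{equation}

\begin{proposition}\label{prop:aux}
We have $u\sim v$ in $G$ if and only if there is a set $D\in\mathcal D$ such that $u,v\in T(D)$, $u\approx v$ in $A_D$, and $u\sim v$ in $B_D$.
\end{proposition}
\begin{proof}
($\Rightarrow$) Each set $D(e)$ contains both or neither of $u,v$, since they are strongly connected in $G\setminus e$. So they lie in the same set $T(D)$, and~\eqref{eq:proj} gives $u\sim v$ in $B_D$. If $D=D(e)$, then a closed walk through $u$ in $G\setminus e$ cannot leave $D$, as it could not return. Hence $u\approx v$ in $G[D]$, which also holds if $D=V$. Contracting the children gives $u\approx v$ in $A_D$.

($\Leftarrow$) Using Lemma~\ref{lem:entry}, orient the undirected edges inside each child of $D$ so that the root of that child reaches all of it; it suffices to follow a search tree. If $D$ is entered by $(p,r)$, likewise orient $G\setminus D$ so that all its vertices reach $p$. The undirected edges not yet oriented are exactly those of $B_D$.

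Now every closed walk through $u,v$ in an orientation of $B_D$ \emph{lifts} to one in an orientation of $G$. Indeed, the walk enters a child only at the root of that child, and we continue inside the child to the tail of the next arc. We replace a return arc by an arc that leaves $D$, a path to $p$ outside $D$, and $(p,r)$. The lift visits a child only if the given walk visits its contracted vertex, and it leaves $D$ only if the given walk uses a return arc.

Let $e$ be an arc of $G$. If $e$ has an end outside $D$, lift a walk that shows $u\approx v$ in $A_D$. If $e$ belongs to $A_D$, lift a walk that shows $u\approx v$ in $B_D\setminus e$. Otherwise $e$ lies inside a child $D(e')$, and we lift a walk that shows $u\approx v$ in $B_D\setminus e'$; this walk cannot enter that child. In each case the lift avoids $e$.
\end{proof}

\begin{lemma}\label{lem:tight}
Every graph $B_D$ is out-tight. If $G$ is in-tight, then every graph $B_D$ is tight.
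\end{lemma}
\begin{proof}
Let $e$ be an arc of $B_D$, and let $\phi(w)$ be any vertex of $B_D$. If $e$ is a return arc, then $B_D\setminus e$ is strongly connected by~\eqref{eq:proj}. So let $e$ belong to $A_D$; then both its ends lie in $D$.

Suppose that $\phi(w)$ is not the head of $e$ in $B_D$. If $D(e)$ is nonempty, then it contains the head of $e$ but not its tail. By laminarity it lies in a child of $D$, which $\phi$ maps to the head of $e$. Therefore $w\notin D(e)$, that is, $s$ reaches $w$ in $G\setminus e$. By~\eqref{eq:proj}, $r$ reaches $\phi(w)$ in $B_D\setminus e$.

Suppose that $G$ is in-tight and $\phi(w)$ is not the tail of $e$ in $B_D$. Then $w$ is not the tail of $e$ in $G$, so $w$ reaches $s$ in $G\setminus e$. By~\eqref{eq:proj}, $\phi(w)$ reaches $r$ in $B_D\setminus e$.
\end{proof}

\begin{lemma}\label{lem:build}
The graphs $A_D$ and $B_D$, over all $D\in\mathcal D$, have linear total size and can be constructed in linear time.
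\end{lemma}
\begin{proof}
The graphs $A_D$ have $|V|+|\mathcal D|-1<2|V|$ vertices in total, and each vertex gives at most two return arcs. Each edge of $G$ belongs to exactly one graph $A_D$. Namely, an edge from $x$ to $y\in T(D')$ belongs to $A_{D'}$, unless it is the arc entering $D'$, in which case it belongs to the graph of the parent of $D'$. So we know its graph $A_D$ and the image of $y$. The image of $x$ is either $x$ or the child of $D$ that contains $x$. To find this child in constant time, traverse the inclusion tree depth-first, keep the current root path in an array indexed by depth, and process the edge when visiting the smallest set that contains $x$.

For the return arcs, number the vertices so that every member of $\mathcal D$ is an interval. Compute bottom-up, for each member, the smallest and largest head of an arc with tail in that member. These two numbers tell whether such an arc leaves its parent. Arcs with tails in $T(D)$ are tested directly.
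\end{proof}

\begin{corollary}\label{cor:tight}
If the arc-resilient blocks of tight strongly orientable graphs can be computed in linear time, then so can those of all mixed graphs.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:aux}, the blocks of $G$ inside $T(D)$ are given by the common refinement of the classes of $\approx$ in $A_D$ and the blocks of $B_D$. By Lemmas~\ref{lem:approx} and~\ref{lem:build} and bucket sort, this is a linear-time reduction from $G$ to the graphs $B_D$, which are strongly orientable and out-tight. Reverse their arcs. This keeps their blocks and makes them in-tight. Now apply the same reduction to each of them, with its given root. By Lemma~\ref{lem:tight}, the resulting graphs are tight.
\end{proof}

\section{Computing the blocks of a tight graph}\label{sec:tight}

Let $H$ be a loopless, tight, strongly orientable graph with root $r$. For an arc $e$, let $X_e$ be the set of vertices that are not strongly connected with $r$ in $H\setminus e$.

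\begin{lemma}\label{lem:X}
Let $e=(a,b)$. Then $X_e\subseteq\{a,b\}$, and:
\begin{enumerate}
\item $b\in X_e$ if and only if $b\neq r$ and $e$ is the only edge entering $b$;
\item $a\in X_e$ if and only if $a\neq r$ and $e$ is the only edge leaving $a$;
\item for any arc $e'$, the sets $X_e$ and $X_{e'}$ are equal or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion is immediate from tightness. In $H\setminus e$, the vertex $b$ reaches $r$, and $r$ reaches every vertex other than $b$. This gives (1), and (2) is symmetric.

If (3) fails, then one of the two sets has two elements, say $X_e=\{a,b\}$. By reversing all arcs if necessary, we may assume $b\in X_{e'}$. As $e'\neq e$, part (1) shows that $b$ is not the head of $e'$. So $b$ is its tail, and by (2) $e'$ is the only edge leaving $b$. Thus every path from $a$ to $r$ begins with $e,e'$. Since $a$ is not the tail of $e'$, this contradicts in-tightness.
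\end{proof}

Let $\mathcal X$ be the family of distinct nonempty sets $X_e$, and let $K$ be the set of vertices in none of them. Lemma~\ref{lem:X} lets us read both from the vertex degrees. It also shows that every undirected edge has both ends in $K$. A vertex of $X_e$ is an SCC of $H\setminus e$ by itself, and hence a singleton block. It remains to partition $K$, and we may assume $|K|\ge2$.

\medskip
\begin{algorithm}[H]
\caption{\textsf{Partition $K$ into arc-resilient blocks of $H$}}\label{alg:tight}
\DontPrintSemicolon
in $H^u$, contract each $X\in\mathcal X$ into a red vertex\;
subdivide each arc of $H$ that has both ends in $K$ by a red vertex\;
subdivide each undirected edge of $H$ by a blue vertex, and call the result $W_0$\;
form $W$ from $W_0$ by replacing each $v\in K$ by an uncolored cycle of length $\deg(v)$, attaching one edge of $v$ to each vertex of the cycle\;
\textbf{return} the partition of $K$ according to the red-blue blocks of $W$ that contain the cycles\;
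\end{algorithm}
\medskip

\begin{proposition}\label{prop:tight}
The graph $W$ is admissible and is built in linear time, and Algorithm~\ref{alg:tight} returns the arc-resilient blocks of $H$ inside $K$.
\end{proposition}
\begin{proof}
Associate a \emph{test graph} $H_\rho$ with each red vertex $\rho$. It is $H\setminus X$ if $\rho$ comes from $X\in\mathcal X$, and $H\setminus e$ if $\rho$ subdivides $e$. All test graphs are strongly connected: for $X_e\ne\emptyset$, the graph $H\setminus X_e$ is the SCC of $r$ in $H\setminus e$, while an arc $e$ with both ends in $K$ has $X_e=\emptyset$.

Let $u,v\in K$. A closed walk through $u$ in $H\setminus e$ avoids $X_e$, and every graph $H\setminus e$ with $e$ an arc contains a test graph. Hence $u\sim v$ if and only if $u\approx v$ in every test graph. By Lemma~\ref{lem:approx}, this means that $u$ and $v$ are connected in $H_\rho^u\setminus f$ for every red $\rho$ and every undirected edge $f$ of $H$. Let $\beta$ be the blue vertex on $f$. The members of $\mathcal X$ are disjoint, and each is a single vertex or the two ends of an arc. So $W_0\setminus\{\rho,\beta\}$ arises from $H_\rho^u\setminus f$ by contracting and subdividing edges. These operations, and the replacement of vertices by cycles, do not affect whether $u$ and $v$ are connected. Thus the output is correct.

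The graph $W_0$ is $2$-edge-connected because $H^u$ is. In particular, each new cycle has length at least two, and so supplies an edge with uncolored ends. Deleting a red vertex leaves $W$ connected, since its test graph is connected. Deleting any other vertex affects connectivity like deleting one edge of $W_0$, and so also leaves $W$ connected. Thus $W$ is admissible. The cycles have total length at most $2|E(W_0)|$, so the construction takes linear time.
\end{proof}

\section{Computing red-blue blocks}\label{sec:redblue}

Let $W$ be admissible, and let $\{s,t\}$ be an edge with uncolored ends. Take an $st$-numbering and direct every edge from its lower to its higher end. From now on, paths are directed paths, so vertices increase along them. Every edge lies on an $s$--$t$ path. As before, $D(x)$ is the set of vertices dominated by $x$; all of them are at least $x$.

Write $x\equiv y$ if $x$ and $y$ lie on exactly the same $s$--$t$ paths. We call the classes of $\equiv$ \emph{chains}.

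\begin{lemma}\label{lem:chain}
Every chain is a downward path in the dominator tree. If $x\equiv y$ and $x<y$, then the set $S=D(x)\setminus(D(y)\cup\{x\})$ has no neighbor in $W$ outside $S\cup\{x,y\}$.
\end{lemma}
\begin{proof}
Let $x\equiv y$ and $x<y$. Any $s$--$y$ path extends to an $s$--$t$ path, which must contain $x$ before $y$. So $x$ dominates $y$. If $z$ lies between them in the tree, then every $s$--$t$ path through $y$ contains $z$, and every one through $z$ contains $x$. Hence $z\equiv x$, which proves the first claim.

Let $w\in S$, and extend an $s$--$w$ path that avoids $y$ to an $s$--$t$ path. The result contains $x$, and hence $y$, so $x<w<y$. Let $w'\notin\{x,y\}$ be a neighbor of $w$, and let $P$ be an $s$--$t$ path through an edge joining them. Then $P$ visits $x,w,y$ in this order, so $x<w'<y$. In particular, $w'\notin D(y)$. Any $s$--$w'$ path, continued along $P$, contains $y$, and therefore contains $x$ before $w'$. Thus $w'\in S$.
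\end{proof}

We define two families of vertex sets.
\begin{itemize}
\item $\mathcal F_1$ consists of the sets $D(\beta)$ such that $\beta$ is blue and the edges leaving $D(\beta)$ have exactly one head, which is red.
\item $\mathcal F_2$ consists of the sets $D(x)\setminus D(y)$ such that $x<y$ are consecutive among the colored vertices of a chain that contains both colors.
\end{itemize}
A set \emph{splits} two vertices if it contains exactly one of them.

\begin{lemma}\label{lem:parity}
Some set of $\mathcal F_2$ splits $u$ and $v$ if and only if $D(x)\setminus D(y)$ splits them for some $x<y$ on a common chain, one red and the other blue.
\end{lemma}
\begin{proof}
Let $\chi(x)$ be the parity of $|D(x)\cap\{u,v\}|$. For $x<y$ on a chain we have $D(y)\subseteq D(x)$, so $D(x)\setminus D(y)$ splits $u$ and $v$ exactly when $\chi(x)\neq\chi(y)$. Thus both conditions say that $\chi$ is not constant on the colored vertices of some chain that contains both colors.
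\end{proof}

\begin{algorithm}[H]
\caption{\textsf{Compute the red-blue blocks of an admissible graph $W$}}\label{alg:redblue}
\DontPrintSemicolon
compute an $st$-numbering for an edge $\{s,t\}$ with uncolored ends\;
form $\mathcal F_1$ and $\mathcal F_2$ for this numbering, and also for its reverse (with $s$ and $t$ exchanged)\;
\textbf{return} the partition of the uncolored vertices in which two vertices are together exactly when no set of these four families splits them\;
\end{algorithm}
\medskip

\begin{proposition}\label{prop:redblue}
Algorithm~\ref{alg:redblue} returns the red-blue blocks of $W$, and it has a linear-time implementation.
\end{proposition}
\begin{proof}
Let $u$ and $v$ be uncolored. Suppose first that some set of the families splits them. If it is a set $D(\beta)\in\mathcal F_1$, then all edges entering it end at $\beta$ and all edges leaving it end at one red vertex. These two vertices separate $u$ from $v$ in $W$. If the set is in $\mathcal F_2$, then Lemmas~\ref{lem:parity} and~\ref{lem:chain} give a separating red-blue pair.

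Conversely, suppose that a red $\rho$ and a blue $\beta$ separate $u$ from $v$. Since $s$ and $t$ are adjacent, some component $Y$ of $W\setminus\{\rho,\beta\}$ splits $u,v$ and contains neither $s$ nor $t$. The lowest vertex of $Y$ has a lower neighbor, and the highest has a higher one. So one of $\rho,\beta$ is below all of $Y$ and the other is above all of $Y$. The algorithm uses both numberings, so we may assume that $\beta$ is the one below.

Let $Z=Y\cup\{\beta\}$. As $\beta$ has degree two, its only higher neighbor is the lowest vertex of $Y$. Hence every edge entering $Z$ ends at $\beta$, and every edge leaving $Z$ ends at $\rho$. It follows that $Z\subseteq D(\beta)$ and $D(\beta)\setminus Z\subseteq D(\rho)$. Since all of $Z$ is below $\rho$, we get
\[
Z=D(\beta)\setminus D(\rho).
\]
If $\rho\notin D(\beta)$, then the subtrees $D(\beta)$ and $D(\rho)$ are disjoint, and $Z=D(\beta)$ belongs to $\mathcal F_1$. If $\rho\in D(\beta)$, then $\beta\equiv\rho$, because an $s$--$t$ path through $\beta$ must leave $Z$. Lemma~\ref{lem:parity} then gives a set of $\mathcal F_2$ that splits $u$ and $v$. This proves correctness.

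For the implementation, compute the dominator trees for both numberings, and consider one of the two. A vertex $y$ is on the same chain as its parent $x$ exactly when every $x$--$t$ path contains $y$, that is, when $y$ is an ancestor of $x$ in the other tree. This is a constant-time test with preorder intervals, so we obtain the chains by Lemma~\ref{lem:chain}. Now list the vertices in a preorder in which the child on the same chain as its parent, if there is one, is visited last. We store each set as an interval of this list.

The sets of $\mathcal F_1$ are subtrees, so they form a laminar family of intervals. To identify them, compute bottom-up, for each $x$, the first two and the last two distinct heads of edges with tails in $D(x)$. These show whether exactly one head lies outside the interval $D(x)$, and which one.

A set $D(x)\setminus D(y)$ of $\mathcal F_2$ is the interval that starts at $x$ and ends just before $y$. Suppose that another set of $\mathcal F_2$ starts at a vertex $x'$ of this interval. Then $x'\ne x$ is colored, so it is not on the tree path from $x$ to $y$. Hence $D(x')\subseteq D(x)\setminus D(y)$, and $\mathcal F_2$ is laminar as well.

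For each laminar family of intervals, one scan with a stack labels every vertex by the smallest interval that contains it, or by ``none''. Two vertices are split by the family exactly when their labels differ. Bucket sorting by the four labels gives the output.
\end{proof}

Propositions~\ref{prop:tight} and~\ref{prop:redblue} give the arc-resilient blocks of a tight strongly orientable graph in linear time. Corollary~\ref{cor:tight} extends this to all mixed graphs. By Proposition~\ref{prop:reduction}, we obtain the two main theorems of~\cite{GKK}.

\begin{theorem}\label{thm:twinless}
There is a deterministic $O(n+m)$-time algorithm that finds all $2$-edge twinless strongly connected components of any digraph with $n$ vertices and $m$ edges.
\end{theorem}

\begin{theorem}\label{thm:mixed}
There is a deterministic $O(n+m)$-time algorithm that finds all edge-resilient strongly orientable blocks of any mixed graph with $n$ vertices and $m$ edges.
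\end{theorem}

\section{Concluding remarks}

It is noted in~\cite{GKK} that failures can be restricted to the directed edges, or to the undirected ones. Our algorithm handles any prescribed set of edges that may fail: double each arc outside the set, and apply the second gadget of Section~\ref{sec:reduction} only to the undirected edges inside it.

The lifting in Proposition~\ref{prop:aux} uses the freedom to choose the orientation after the failure is known. It therefore does not address the question, raised in~\cite{GKK}, of computing the maximal sets for which one orientation withstands every single failure.

\end{document}
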